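# Explicit Asynchronous Wake-Up in Near-Linear Time Using Expanded Codebooks

Claude

*Autonomous unpublished manuscript*

## Abstract

Stations that share a collision channel often become active at unrelated times and have no common clock. This paper studies the deterministic wake-up problem, in which some $k$ of $n$ stations start fixed transmission schedules at adversarial times and one of them must transmit alone. Schedules that succeed within $k\,\mathrm{polylog}\,n$ slots, known as radio synchronizers, have long been known to exist. The best explicit schedules for general $k$, however, need $k^2\,\mathrm{polylog}\,n$ slots. We close this gap by constructing universal radio synchronizers with delay $k\,\mathrm{polylog}\,n$ for all $k$ simultaneously. Each station transmits only $\mathrm{polylog}\,n$ times and computes its entire schedule deterministically in $\mathrm{polylog}\,n$ time. The analysis replaces the unknown delays by an expanded codebook of all shifts, which is controlled through a coherence bound and a spectral norm bound. The same codewords give explicit protocols for contention resolution in $k\,\mathrm{polylog}\,n$ slots when $k$ is known, and for waking up multihop radio networks in $n\,\mathrm{polylog}\,n$ slots. We also show that, for known $k$, random codewords achieve wake-up in $O(k\log n)$ slots, which is optimal for $2\le k\le n^{1-\epsilon}$.

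# I. INTRODUCTION

Many distributed systems must begin communicating before their members have agreed on a clock. The *wake-up problem* of Gąsieniec, Pelc, and Peleg [1] isolates this task. Each of $n$ stations holds a binary codeword and starts to play it on a shared channel when it is activated. A transmission is heard only if no other station transmits in the same slot. A codebook that guarantees such a slot for all active sets and all activation times is a *radio synchronizer* [2]. It is *universal* if its delay adapts to the unknown number $k$ of active stations [3]. Synchronizers underlie the fastest known deterministic protocols for wake-up, leader election, and clock synchronization in radio networks without a global clock [2]–[5].

The design objective is a synchronizer that has delay nearly linear in $k$ and can actually be written down. The probabilistic method meets the first requirement. It gives delay $O(n\log^2 n)$ for $k=n$ [1], and universal synchronizers with delay $O(k\log k\log n)$ [4] and $O(k\log k\log n/\log\log k)$ [5]. These proofs do not identify a codebook, and no efficient test is known for whether a sampled one is correct.

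Explicit constructions have stayed well behind. The polynomial-time synchronizers of Chlebus and Kowalski [3] and the universal ones of Chlebus, Gąsieniec, Kowalski, and Radzik [4] have delay $k^2\,\mathrm{polylog}\,n$. For $k=n$, Indyk [6] obtained delay $n^{1+\epsilon}$ with a construction that takes quasi-polynomial time. When all stations start together, explicit codebooks of length $k\,\mathrm{polylog}\,n$ have been available since 2002 [6]. To our knowledge, it has remained open whether the same is possible under arbitrary delays.

In this paper, we show that it is. The main result, Theorem 4, is an explicit universal synchronizer with delay $k\,\mathrm{polylog}\,n$. This is optimal up to the polylogarithmic factor, because even simultaneous activation requires $\Omega(k\log(n/k))$ slots [9]. Table I lists this result and two consequences. As a benchmark, Theorem 3 lowers the existential bound for known $k$ to $O(k\log n)$.

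**TABLE I.** Running times without a global clock, with $\mathrm{polylog}\,n$ factors suppressed. Here $\Delta$ is the maximum in-degree and $H$ is the diameter.

| Task | Existence | Earlier construction | This paper (explicit) |
|---|---|---|---|
| Wake-up, $k$ unknown | $k$ [4], [5] | $k^2$ [4] | $k$ |
| Contention resolution, $k$ known | $k$ [10] | $k^2$, Las Vegas [11] | $k$ |
| Multihop wake-up | $\min\{n,H\Delta\}$ [5] | $n\Delta$ [4] | $\min\{n,H\Delta\}$ |

Our starting point is an idea that Applebaum, Bajwa, Duarte, and Calderbank [7] used for multiuser detection on a Gaussian channel. They collect all shifts of all codewords in one known matrix, the *expanded codebook*. An asynchronous set of users then becomes a choice of at most one column per block. They control this matrix through its coherence and spectral norm, and they obtain small coherence by giving users shift-inequivalent words of an algebraic code.

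The guarantees of [7] need randomly chosen users, whereas ours are adversarial. Coherence alone cannot make up the difference: it isolates *every* active station, which requires length $\Omega(\min\{k^2,n\})$. The new step is to group the stations by their delays. Within a group the stations are synchronous, so an ordinary disperser makes them jointly transmit a constant fraction of one fixed sequence. Different groups transmit different shifts of that sequence. The spectral norm of the expanded codebook of this single sequence then prevents the groups from overlapping too much.

Several ingredients come from earlier work. Concatenating a disperser with a short superimposed code is the method of [6], [12] for synchronous selectors, and we use the dispersers of [8]. Our inner code is a Kautz–Singleton code [13] with normalized polynomials, in the manner of cyclically permutable codes [14]. The fixed sequence is a variant of the thin set of Ajtai, Iwaniec, Komlós, Pintz, and Szemerédi [15]. Using one part of a source to select an expander edge at the other part is familiar from [16], [17]. In our setting that other part is the delay, which no station knows, and the channel performs the expander step. Recent work on *randomized* contention resolution with and without a clock [18] concerns a different model.

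We write $[m]=\{0,\dots,m-1\}$, $\mathbb Z_s=\mathbb Z/s\mathbb Z$, and $e(t)=\exp(2\pi i t)$. Logarithms are to base 2, and implied constants are absolute. A binary sequence is identified with the set of positions of its ones. We assume throughout that $n=2^\ell$, with $\ell$ larger than an absolute constant. This loses no generality, since surplus codewords can be discarded.

Section II defines the model. Section III reduces wake-up and contention resolution to two metrics of expanded codebooks. Section IV treats random and deterministic codewords. Section V discusses multihop networks and the remaining gaps, and Section VI concludes.

## II. SYSTEM MODEL

Time is divided into integer slots, and stations have distinct identifiers $x\in[n]$. A *codebook* assigns to each station a finite set $C_x$ of nonnegative integers. An adversary who knows the codebook chooses a nonempty active set $S\subseteq[n]$ and integer delays $\{\tau_x\}_{x\in S}$. Station $x\in S$ transmits in the slots $\tau_x+C_x$. It is *isolated* in a slot if it is the only station transmitting there. Stations know $n$ and their own identifiers, and they count slots only from their own activation.

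Following [5], a codebook is an $(n,k,m)$-*synchronizer* if, whenever $|S|\le k$, some station is isolated before slot $\min_{x\in S}\tau_x+m$. It is a *universal synchronizer with delay $g$* if, for all $S$ and all delays, some station is isolated before slot
$$\min_{x\in S}\tau_x+g(|S|).$$

In *contention resolution*, every active station must be isolated. We use the nonadaptive model of [10] with known contention: at most $k$ stations are activated in total, the bound $k$ is known, and an isolated station receives an acknowledgment and switches off. The *latency* is the largest number of slots that a station needs, counted from its own activation. We also consider the model without feedback, in which all stations play their entire codewords.

The usual requirement for an *explicit* codebook is a deterministic construction in time polynomial in $n$. Our synchronizer meets a stronger one: each $C_x$ can be listed in time polynomial in $\log n$.

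## III. WAKE-UP USING EXPANDED CODEBOOKS

### A. Main Results

Our codewords have two layers. Each station divides its local time into *frames* of $F$ slots. An outer word $A_x$ selects frames, and a nonempty inner word $B_x\subseteq[F]$ selects slots within each selected frame:
$$C_x=\{Fj+b:\ j\in A_x,\ b\in B_x\}. \tag{1}$$
The frames of different stations need not be aligned.

The expanded codebook of either layer has one block of columns per station, consisting of all shifts of that station's word. The first metric is the *worst-case coherence* between different blocks of the expanded inner codebook:
$$\mu=\max_{x\ne x'}\ \max_{d\in\mathbb Z}\ \frac{|B_x\cap(B_{x'}+d)|}{|B_x|}. \tag{2}$$

The outer words are assembled from codebooks $\mathbf A^{(s)}=\{A_x^{(s)}\subseteq[s]\}_{x\in[n]}$, one for each $s\in\{1,2,4,\dots,n\}$. We expand $\mathbf A^{(s)}$ by cyclic shifts. The second metric, its *coverage*, is the smallest fraction of rows met by $s$ columns from distinct blocks:
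$$\operatorname{cov}(\mathbf A^{(s)})=\min_{|S'|=s}\ \min_{a:S'\to\mathbb Z}\ \frac1s\Big|\bigcup_{x\in S'}\big(A_x^{(s)}+a_x\big)\bmod s\Big|. \tag{3}$$

---

**Algorithm 1** Wake-up at station $x$

**Inputs:** the words $A_x^{(1)},A_x^{(2)},A_x^{(4)},\dots,A_x^{(n)}$ and $B_x\subseteq[F]$

**Construct** $A_x=\bigcup_s A_x^{(s)}$, and form $C_x$ by (1)

**Transmit** $t$ slots after activation if and only if $t\in C_x$

---

*Theorem 1:* Suppose that, for all $s\in\{1,2,4,\dots,n\}$ and all $x$,
$$|A_x^{(s)}|\le w\quad\text{and}\quad \operatorname{cov}(\mathbf A^{(s)})\ge\theta>0. \tag{4}$$
Suppose also that
$$\mu\le\frac{\theta}{6(\ell+1)w}. \tag{5}$$
Then Algorithm 1 defines a universal synchronizer with delay $g(k)=2Fk$.

The proof is in Appendix A. Condition (5) does not involve $k$. If $w$ and $1/\theta$ are polylogarithmic, the inner code therefore only has to separate polylogarithmically many stations.

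The same metrics govern the isolation of all, or almost all, active stations.

*Theorem 2:* Suppose that (4) holds and that at most $k$ stations are activated, where $k\le n$ is a power of two.

(a) Assume (5), and use in (1) the outer words
$$A_x=\bigcup_{i=0}^{\log k}\Big\{ik+t\,\frac{k}{2^i}+j:\ t\in[2^i],\ j\in A_x^{(k/2^i)}\Big\}. \tag{6}$$
If stations switch off once isolated, then every active station is isolated within $(1+\log k)kF$ slots of its activation.

(b) Let $s\le k$ be a power of two, assume $\mu\le\theta s/(3kw)$, and use $A_x=A_x^{(s)}$. Then, without feedback, fewer than $s$ active stations fail to be isolated within $sF$ slots of their activation.

The proof is in Appendix B.

### B. Computational Complexity

The expanded codebooks appear only in the analysis. Algorithm 1 stores at most $(\ell+1)w$ frame numbers and one inner word, and it makes at most $(\ell+1)w|B_x|$ transmissions. For the codewords of Section IV-B, these quantities and the time needed to compute the words are all polynomial in $\ell$.

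## IV. CODEWORDS FOR WAKE-UP

We first use random codewords to determine how short a synchronizer can be when $k$ is known. We then construct deterministic codewords that satisfy the hypotheses of Theorems 1 and 2. The two subsections are independent.

### A. Random Codewords: Guarantees

*Theorem 3:* For every $k\le n$, there is an $(n,k,m)$-synchronizer with $m=O(k\log n)$ in which each station transmits $O(\log n)$ times.

With equal delays, a synchronizer is a selective family. Such a family has length $\Omega(k\log(n/k))$ for $2\le k\le n/64$ [9]. Theorem 3 is therefore optimal up to a constant factor when $2\le k\le n^{1-\epsilon}$ and $\epsilon>0$ is fixed.

The proof uses the standard collision count for random expanders and, as in [5], considers only the stations active during a critical period. The saving comes from the choice of weights. When few stations are active, collisions are unlikely, so fewer transmissions suffice.

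*Proof:* For $1\le N\le k$, define the level $i(N)=\lfloor\log(1+\log(k/N))\rfloor$. If $i=i(N)$, then $N\le 2k\,2^{-2^i}$. For $0\le i\le i(1)$, put
$$w_i=\lceil 32\ell/2^i\rceil,\qquad W=\sum_i w_i,\qquad s_i=\big\lceil16Wk\,2^{-2^{i-1}}\big\rceil,\qquad m=\sum_i2^is_i.$$
Since $2^{i(1)}\le\ell+1$, we have $W=O(\ell)$ and $m=O(k\ell)$. For each $i$, every station independently draws $w_i$ uniform points of $[s_i]$. Its codeword is the set of all points drawn.

Fix $N$, and let $i=i(N)$. Fix sets $S'\subseteq S''$ with $|S'|=N$ and $|S''|\le2N$, together with delays in $[m]$. Call this configuration *bad* if, after shifting, each of the $Nw_i$ level-$i$ points of $S'$ shares its slot with another point of $S''$.

Expose all the other points of $S''$ first, and then these $Nw_i$ points in turn. Each of the latter lands in an occupied slot with conditional probability at most
$$\rho=2NW/s_i\le\tfrac14\,2^{-2^{i-1}}.$$
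In a bad configuration at least half of them do so, because a point that lands in an empty slot must be joined there by a later one. The configuration is therefore bad with probability at most
$$2^{Nw_i}\rho^{Nw_i/2}=(4\rho)^{Nw_i/2}\le n^{-8N}.$$
For each $N$ there are at most $(nm+1)^{2N}\le n^{6N}$ configurations. Since $\sum_{N\ge1}n^{-2N}<1$, some codebook has no bad configuration. Fix one.

Now activate at most $k$ stations, with smallest delay $0$, and let $N(t)=|\{x:\tau_x\le t\}|$. Put $t_0=0$ and $t_{j+1}=t_j+s_{i(N(t_j))}$. Stop at the first $j$ for which $N(t_{j+1})\le2N(t_j)$.

At every earlier step, $\log(k/N(t_j))$ decreases by more than $1$. Level $i$ corresponds to a half-open interval of length $2^i$ for this quantity, so it is used at most $2^i$ times, including the last step. Hence $t_{j+1}\le m$.

Take $S'=\{x:\tau_x\le t_j\}$ and $S''=\{x:\tau_x<t_{j+1}\}$. This configuration is not bad, so in some slot before $t_{j+1}$ exactly one station of $S''$ transmits. No station outside $S''$ is active yet. ∎

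### B. Deterministic Codewords: Construction and Guarantees

We begin with the inner code. Let $q>\ell+2$ be prime, and let $x_1,\dots,x_\ell$ be the bits of $x$. Define
$$f_x(Y)=Y^{\ell+2}+\sum_{i=1}^{\ell}x_iY^i\in\mathbb F_q[Y],\qquad B_x=\{2qy+f_x(y):y\in[q]\}, \tag{7}$$
where the values of $f_x$ are represented in $[q]$. Then $|B_x|=q$, and we may take $F=2q^2$. The missing coefficients of $Y^{\ell+1}$ and $Y^0$ make these polynomials inequivalent under shifts. They play the role of the cyclic restriction in [7].

*Lemma 1:* The codebook (7) has $\mu\le(\ell+1)/q$.

*Proof:* Fix $x\ne x'$ and $d$. A point of $B_x\cap(B_{x'}+d)$ gives
$$2qy+f_x(y)=2qy'+f_{x'}(y')+d.$$
Thus $|2q(y-y')-d|<q$, so $\delta=y-y'$ is determined by $d$. Moreover $|\delta|<q$, and $y'$ is a root of $f_x(Y+\delta)-f_{x'}(Y)-d\in\mathbb F_q[Y]$.

This polynomial has degree at most $\ell+1$. If $\delta\neq0$, its coefficient of $Y^{\ell+1}$ is $(\ell+2)\delta\ne0$. If $\delta=0$, one of its coefficients $x_i-x'_i$ is nonzero. In both cases it has at most $\ell+1$ roots. ∎

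We turn to the outer code. Let $\mathcal L$ be a finite set of *labels*, and let $u:\mathcal L\to\mathbb Z_s$. We say that $u$ has *bias at most $\varepsilon$* if
$$\Big|\frac1{|\mathcal L|}\sum_{\omega\in\mathcal L}e\big(hu(\omega)/s\big)\Big|\le\varepsilon\quad\text{for all }h\not\equiv0\pmod s. \tag{8}$$
The sequence $z\mapsto|u^{-1}(z)|/|\mathcal L|$ has a circulant expanded codebook. Condition (8) says that this matrix has spectral norm at most $\varepsilon$ on the vectors of mean zero. The next lemma converts this bound into coverage, even when each shift uses a different subset of the labels.

*Lemma 2:* Let $u$ have bias at most $\varepsilon$, and let $\mathcal T\subseteq\mathbb Z_s$ be nonempty. For each $a\in\mathcal T$, let $\mathcal L_a\subseteq\mathcal L$ satisfy $|\mathcal L_a|\ge\gamma|\mathcal L|$. Then the set $Z=\{a+u(\omega):a\in\mathcal T,\ \omega\in\mathcal L_a\}$ satisfies
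$$|Z|\ge\frac{\gamma^2s}{1+\varepsilon^2s/|\mathcal T|}. \tag{9}$$

*Proof:* Let $\nu(z)$ count all pairs $(a,\omega)\in\mathcal T\times\mathcal L$ with $a+u(\omega)=z$. Parseval's identity, with the zero frequency separated, gives
$$\sum_z\nu(z)^2\le|\mathcal L|^2\Big(\frac{|\mathcal T|^2}{s}+\varepsilon^2|\mathcal T|\Big).$$
On the other hand, $\sum_{z\in Z}\nu(z)\ge\gamma|\mathcal T||\mathcal L|$. The Cauchy–Schwarz inequality now gives (9). ∎

We need a map whose bias is nearly as small as $|\mathcal L|^{-1/2}$. For an integer $Q\ge4$, let $\mathcal P_Q$ be the set of odd primes below $Q$. Chebyshev's estimate gives $|\mathcal P_Q|=\Omega(Q/\log Q)$. For $s$ a power of two, define
$$\mathcal L(Q)=[Q]\times\mathcal P_Q,\qquad u_s(v,p)=vp^{-1}\bmod s. \tag{10}$$

*Lemma 3:* The map $u_s:\mathcal L(Q)\to\mathbb Z_s$ has bias $O\big(Q^{-1}\log^2Q\,\log(Qs)\big)$.

This is a version of the estimate in [15]. Appendix C proves it in the form stated here.

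It remains to distribute the labels so that every large group of stations holds a constant fraction of them. We use the following consequence of the disperser theorem of Ta-Shma, Umans, and Zuckerman.

*Proposition 1 ([8]; see also [19, Theorem 4]):* There is a bound $D=\ell^{O(1)}$ with the following property. For every $K\in\{1,2,4,\dots,n\}$, there are a positive integer $M=\Omega(K/\ell^3)$ and sets $\Gamma_K(x)\subseteq[M]$, $x\in[n]$, of size at most $D$, such that any $K$ of these sets together contain at least $M/2$ elements. The number $M$ and the set $\Gamma_K(x)$ are computable deterministically in time $\ell^{O(1)}$.

We cannot enumerate a large set of primes in time $\ell^{O(1)}$. To reach the labels (10), we therefore apply Lemmas 2 and 3 once on a small scale.

*Lemma 4:* For every $K\in\{1,2,4,\dots,n\}$, there are an integer $R=R_K\geq 4$ and sets $G_K(x)\subseteq\mathcal L(R)$, all computable in time $\ell^{O(1)}$, such that:

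(i) $R^2=\Omega(K/\ell^3)$, $\log R=O(\ell)$, and $|G_K(x)|\le D\ell^4$;

(ii) the sets $G_K(x)$ of any $K$ stations together contain at least $|\mathcal L(R)|/128$ labels.

*Proof:* Take $M$ and $\Gamma_K$ from Proposition 1. Let $R\ge4$ be the smallest power of two with $R^2\ge M$. Then $R^2\le16M$. Also $M\le2KD$, since $K$ sets of size at most $D$ cover half of $[M]$. This gives the bounds on $R$.

Embed $[M]$ in $[R]\times[R]$ by base-$R$ digits, and put
$$G_K(x)=\mathcal L(R)\cap\Big\{\big(v,\ (r+u_R(\omega))\bmod R\big):\ (v,r)\in\Gamma_K(x),\ \omega\in\mathcal L(\ell^2)\Big\}.$$
There are at most $D\ell^4$ candidate pairs. Membership in $\mathcal L(R)$ is a primality test on an $O(\ell)$-bit number, which takes deterministic polynomial time [20]. This proves (i) and the time bound.

For (ii), let $V\subseteq[R]^2$ be the union of the sets $\Gamma_K(x)$ of the $K$ stations. Since $|V|\ge R^2/32$, at least $R/64$ of the rows $V_v=\{r:(v,r)\in V\}$ have size at least $R/64$.

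By Lemma 3, the map $u_R$ on $\mathcal L(\ell^2)$ has bias at most $\eta=O(\ell^{-1}\log^2\ell)$. Apply Lemma 2 to one of these rows, with $\mathcal T=V_v$ and $\gamma=1$. The set $V_v+u_R(\mathcal L(\ell^2))$ has at least $R/(1+64\eta^2)$ elements in $\mathbb Z_R$. It therefore misses at most
$$64\eta^2R=O(R\,\ell^{-2}\log^4\ell)$$
residues. Since $|\mathcal P_R|=\Omega(R/\ell)$ and $\ell$ is large, it contains at least half of $\mathcal P_R$. Summing over the rows gives at least $(R/64)(|\mathcal P_R|/2)$ labels. ∎

The outer codewords are
$$A_x^{(s)}=\bigcup_{K\in\{1,2,4,\dots,s\}}u_s\big(G_K(x)\big)\subseteq[s]. \tag{11}$$
The next lemma is the central estimate of the paper.

*Lemma 5:* The codebooks (11) satisfy (4) with $w=(\ell+1)\ell^4D$ and $\theta=\ell^{-11}$.

*Proof:* The weight bound follows from Lemma 4(i).

Fix $s$ distinct stations and arbitrary shifts $a_x$. Group the stations according to $a_x\bmod s$. Every nonempty group has size in $[K,2K)$ for one of at most $\ell+1$ powers of two $K\le s$. For some such $K$, these groups contain at least $s/(\ell+1)$ stations. The set $\mathcal T\subseteq\mathbb Z_s$ of their shifts then satisfies
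$$\frac{s}{|\mathcal T|}\le2K(\ell+1). \tag{12}$$

For $a\in\mathcal T$, let $\mathcal L_a$ be the union of the sets $G_K(x)$ over the group with shift $a$. By Lemma 4(ii), $|\mathcal L_a|\ge|\mathcal L(R_K)|/128$. By Lemmas 3 and 4(i), the map $u_s$ on $\mathcal L(R_K)$ has bias at most $\varepsilon$, where
$$\varepsilon^2=O(\ell^6/R_K^2)=O(\ell^9/K). \tag{13}$$

The union in (3) contains $a+u_s(\omega)$ for all $a\in\mathcal T$ and $\omega\in\mathcal L_a$. The group size $K$ cancels in the product of (12) and (13), leaving $\varepsilon^2s/|\mathcal T|=O(\ell^{10})$. Lemma 2 shows that the union has $\Omega(s\ell^{-10})$ elements. This is at least $s\ell^{-11}$ for large $\ell$. ∎

With both metrics bounded, we obtain the explicit protocols.

*Theorem 4:* There is an absolute constant $c$ for which the following hold.

(a) There is a universal synchronizer for $n$ stations with delay
$$g(k)\le k\log^cn\qquad\text{for all }1\le k\le n.$$
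Each codeword has at most $\log^cn$ elements and can be listed deterministically in time $O(\log^cn)$.

(b) For every known bound $k\le n$, there is a nonadaptive contention resolution protocol with acknowledgments whose latency is at most $k\log^cn$. Each codeword can be listed deterministically in time $O(k\log^cn)$.

(c) For all $1\le r\le k\le n$, there is a codebook of length at most $(k^2/r)\log^cn$ under which, without feedback, fewer than $r$ stations fail to be isolated whenever at most $k$ are activated. Each codeword can be listed deterministically in time $O((k/r)\log^cn)$.

All three guarantees hold for arbitrary delays.

*Proof:* Use the outer codebooks (11), with $w$ and $\theta$ from Lemma 5. For a target coherence $\mu_0\le1$, use (7) with the smallest prime $q>(\ell+2)/\mu_0$. By Lemma 1 and Bertrand's postulate,
$$\mu\le\mu_0,\qquad q=O(\ell/\mu_0),\qquad F=O(\ell^2/\mu_0^2).$$
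Finding $q$ and listing $B_x$ take time $q\,\ell^{O(1)}$. By Lemma 4, listing each $A_x^{(s)}$ takes time $\ell^{O(1)}$.

For (a), take $\mu_0=\theta/(6(\ell+1)w)$. Then $q=O(D\ell^{18})$ and $F=O(D^2\ell^{36})$, and Theorem 1 applies.

For (b), round $k$ up to a power of two and apply Theorem 2(a) with the same inner code.

For (c), round $k$ up in the same way, and let $s$ be the largest power of two not exceeding $r$. Apply Theorem 2(b) with $\mu_0=\theta s/(3kw)$. Then $q\le(k/r)\ell^{O(1)}$, and the length is $sF\le(k^2/r)\ell^{O(1)}$. ∎

## V. MULTIHOP NETWORKS AND DISCUSSION

### A. Multihop Radio Networks

Let the stations form an unknown strongly connected directed graph with diameter $H$ and maximum in-degree $\Delta$. A station may become active spontaneously. It also becomes active in the slot after exactly one of its in-neighbors transmits.

*Corollary 1:* If every station plays its codeword from Theorem 4(a) upon activation, then all stations are active within $\min\{n,H\Delta\}\log^cn$ slots of the first activation.

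*Proof:* We use the layering argument of [5, Lemma 10]. Let $v_0,\dots,v_h$ be a shortest path from an earliest active station to any other station. For $1\le i\le h$, let $L_i$ consist of the stations whose furthest out-neighbor on the path is $v_i$. These sets are disjoint and have size at most $\Delta$. Put $L_{h+1}=\{v_h\}$. Let $T_i$ be the first activation time in $\bigcup_{j\ge i}L_j$, so that $T_1=\tau_{v_0}$.

We claim that $T_{i+1}\le T_i+2F|L_i|$. Suppose not. Then $T_i$ is the first activation time in $L_i$. Through slot $T_i+2F|L_i|$, the active in-neighbors of $v_i$ are exactly the active members of $L_i$. By Theorem 1, station $v_i$ is active by that slot. But $v_i$ belongs to a later layer, which is a contradiction.

Summing over $i$ gives $T_{h+1}-T_1\le2F\min\{n,H\Delta\}$. ∎

The reductions of [2] obtain leader election and clock synchronization from wake-up at the cost of a factor $O(\log n)$. Both tasks therefore also have explicit protocols that use $n\,\mathrm{polylog}\,n$ slots.

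### B. Discussion

Lemma 5 uses the disperser as a black box and requires no shift invariance from it. All dependence on the delays is absorbed by one circulant matrix. In [7], a spectral norm controls the interference among a *random* set of users. Here it controls an *arbitrary* set, because the disperser forces each group of simultaneous stations to occupy a constant fraction of the labels.

We have not optimized the exponent $c$, and it is large. The improvement over the quadratic constructions thus begins once $k$ exceeds a fixed power of $\log n$. The best exponent for explicit codebooks remains open. Theorem 3 also leaves a gap, of at most a factor $O(\log n)$, when $k=n^{1-o(1)}$. Knowledge of $k$ cannot be dropped from Theorem 4(b), since nonadaptive contention resolution with unknown $k$ requires nearly quadratic latency [10].

## VI. CONCLUSION

We constructed universal radio synchronizers with delay $k\,\mathrm{polylog}\,n$, whose codewords have polylogarithmic weight and can be computed in polylogarithmic time. Explicit protocols for wake-up, and for contention resolution with known $k$, consequently match the existential bounds up to polylogarithmic factors. For known $k$ with $2\le k\le n^{1-\epsilon}$, we also determined the optimal wake-up time to be $\Theta(k\log n)$.

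## APPENDIX A
### PROOF OF THE MAIN RESULT: WAKE-UP

Write $\tau_x=Fa_x+b_x$ with $b_x\in[F]$. A *burst* is a pair $(x,j)$ with $x$ active and $j\in A_x$. Its *index* is $f=a_x+j$, and its slots are
$$Ff+b_x+B_x\subseteq\{Ff,\dots,Ff+2F-2\}. \tag{14}$$
Two bursts can share a slot only if their indices differ by at most one.

### A. Isolation Condition

*Lemma 6:* Let $\mathcal B$ be a finite set of bursts, and let $\mathcal B'\subseteq\mathcal B$ be nonempty. Suppose that the bursts of $\mathcal B'$ have at least $3\mu|\mathcal B|$ distinct indices. Then some burst of $\mathcal B'$ contains a slot that lies in no burst of $\mathcal B$ belonging to another station.

*Proof:* The case $\mu=0$ is immediate, so assume $\mu>0$. Let $Z$ be the set of indices of $\mathcal B'$. For $f\in Z$, let $\lambda(f)$ count the bursts of $\mathcal B$ with index in $\{f-1,f,f+1\}$. Since $\sum_{f\in Z}\lambda(f)\le3|\mathcal B|$, some $f\in Z$ has $\lambda(f)\le1/\mu$.

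Choose a burst $(x,j)\in\mathcal B'$ with this index. At most $\lambda(f)-1$ bursts of other stations in $\mathcal B$ meet it. By (2), together they cover at most $(\lambda(f)-1)\mu|B_x|<|B_x|$ of its slots. ∎

### B. Proof of Theorem 1

Let $|S|=k$, and translate time so that $\min_x\tau_x=0$. Let $s$ be the largest power of two such that at least $s$ active stations have $a_x<s$. The value $1$ qualifies, and $s\le k$. By maximality, fewer than $2s$ active stations have $a_x<2s$. Let $\mathcal B$ consist of all their bursts. Then
$$|\mathcal B|\le2s(\ell+1)w.$$

Choose $s$ active stations with $a_x<s$, and let $\mathcal B'$ consist of their bursts $(x,j)$ with $j\in A_x^{(s)}$. By (3) and (4), these bursts have at least $\theta s$ distinct indices. By (5), $\theta s\ge3\mu|\mathcal B|$, so Lemma 6 applies.

All indices of $\mathcal B'$ are at most $2s-2$. By (14), the slot supplied by the lemma precedes slot $2Fs$. Stations with $a_x\ge2s$ are not yet active at that time. A station is therefore isolated before slot $2Fs\le2Fk$. ∎

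## APPENDIX B
### PROOF OF THE MAIN RESULT: CONTENTION RESOLUTION

### A. Proof of Theorem 2(a)

For $0\le i\le\log k$, put $s_i=k/2^i$, and call the local frames $ik,\dots,(i+1)k-1$ *phase $i$*. A station *survives* phase $i$ if it has not been isolated by the end of that phase. We claim that fewer than $s_i$ stations survive phase $i$, for every $i$. Since $s_{\log k}=1$, the claim proves the theorem.

Suppose that it fails. Let $T$ be the first slot by the end of which, for some $i$, at least $s_i$ stations have completed and survived phase $i$. Fix this $i$ and $s_i$ such stations. Let $\mathcal B$ consist of the bursts whose frames begin no later than $T$ and whose stations survived all earlier phases. Every transmission through slot $T$ belongs to a burst of $\mathcal B$.

Phase $0$ contributes at most $kw$ bursts to $\mathcal B$. A station that contributes in a phase $i'\ge1$ completed and survived phase $i'-1$ by slot $T-1$. By the choice of $T$, there are fewer than $s_{i'-1}$ such stations. By (6), each has at most $2^{i'}w$ bursts in that phase. Hence
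$$|\mathcal B|\le2kw(\ell+1).$$

Let $\mathcal B'\subseteq\mathcal B$ consist of the phase-$i$ bursts of the chosen stations. By (3) and (4), their indices meet at least $\theta s_i$ residue classes modulo $s_i$. The repetition in (6) supplies at least $2^i$ distinct indices in each of these classes. Thus $\mathcal B'$ has at least $\theta k$ distinct indices, and $\theta k\ge3\mu|\mathcal B|$ by (5).

Every burst of $\mathcal B'$ is transmitted in full and ends by slot $T$. Lemma 6 therefore shows that one of the chosen stations is isolated during phase $i$. This contradicts its survival. ∎

### B. Proof of Theorem 2(b)

Suppose that $s$ stations are never isolated. Let $\mathcal B'$ be the set of their bursts, and let $\mathcal B$ be the set of all bursts. Then $|\mathcal B|\le kw$, while $\mathcal B'$ has at least $\theta s\ge3\mu kw$ distinct indices. This contradicts Lemma 6. The time bound holds because $C_x\subseteq[sF]$. ∎

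## APPENDIX C
### PROOF OF LEMMA 3

Fix $h\not\equiv0\pmod s$. Every $p\in\mathcal P_Q$ is odd, and hence invertible modulo $s$. Let $\xi_p$ be a representative of $hp^{-1}$ with $0<|\xi_p|\le s/2$, and put $y_p=p\,\xi_p$. Then
$$y_p\equiv h\pmod s,\qquad 0<|y_p|\le Qs/2,\qquad p\mid y_p.$$
Summing a geometric series gives
$$\Big|\sum_{v\in[Q]}e(v\xi_p/s)\Big|\le\min\Big\{Q,\frac{s}{2|\xi_p|}\Big\}\le\min\Big\{Q,\frac{Qs}{2|y_p|}\Big\}.$$

A nonzero integer $y$ with $|y|\le Qs$ has at most $\log(Qs)$ prime divisors. It therefore equals $y_p$ for at most $\log(Qs)$ primes $p$. For each integer $z\ge0$, at most two integers $y\equiv h\pmod s$ satisfy $zs\le|y|<(z+1)s$. Consequently,
$$\Big|\sum_{(v,p)\in\mathcal L(Q)}e\big(hu_s(v,p)/s\big)\Big|\le\log(Qs)\Big(2Q+\sum_{z=1}^{Q}\frac Qz\Big)\le Q(3+\ln Q)\log(Qs).$$
Dividing by $|\mathcal L(Q)|=\Omega(Q^2/\log Q)$ proves the lemma. ∎
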